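\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lp}{\ell_{\rm Pl}}
\newcommand{\inc}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{Stability and Unitary Bounce for All Masses in the\\ Loop Quantized Schwarzschild Interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Neumann analysis of the Corichi-Singh quantization of the Schwarzschild interior has suggested that only very massive black holes are stable, and only on part of the triad lattice. We study the same constraint as a scattering problem, on the lattice that contains the horizon. We keep the exact coefficients, including the terms at the horizon which prevent separation of variables. For every mass, the asymptotic separation parameter has a discrete real spectrum, for which we give explicit two-sided bounds, and exactly one further pair of modes with power-law behavior. Every incoming datum of finite energy determines a solution, up to a finite-dimensional space carrying no current. This solution is uniformly bounded on the whole lattice. The conserved current defines a positive inner product in which the scattering matrix is unitary. The scattering matrix is a bounce of the radial triad plus a compact operator. Consequently, for every mass, the probability of passing through zero volume tends to zero when the fiducial length is taken to infinity.
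\end{abstract}

\maketitle

\section{Introduction}

In loop quantum cosmology the Wheeler-DeWitt equation is replaced by a difference equation whose step is fixed by quantum geometry. For isotropic models the physical Hilbert space is known, and its states bounce instead of reaching the big bang \cite{aps,slqc}. The Schwarzschild interior is harder, because its constraint couples two discrete triad variables $p_b$ and $p_c$. It was loop quantized by Ashtekar and Bojowald \cite{ab}. Corichi and Singh (CS) then chose the discreteness parameters $\delta_b$ and $\delta_c$ so as to remove the dependence of the effective dynamics on fiducial structures \cite{cs}.

The stability of these equations has been in doubt for a long time \cite{ck,rjk,bck}. For the CS model, Yonika, Khanna and Singh \cite{yks} found that von Neumann stability requires $\delta_b\to0$, which means infinite mass. It also requires $k<4n$, where $k$ and $n$ label the eigenvalues of $p_b$ and $p_c$. Their wave packets, followed with the kinematical norm, passed through $p_c=0$. They asked whether the instability survives in a physical Hilbert space, and suggested that a discrete spectrum might remove it. Later numerical work kept both restrictions, and found that the instability persists under a different method of solution \cite{yk,yhk}.

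Physical Hilbert spaces have since been constructed for differently densitized and ordered constraints, which commute with the operator $p_c\sin(\delta_cc)$. Zhang, Ma, Song and Zhang obtained a discrete mass spectrum in this way \cite{zmsz}. Elizaga Navascu\'es, Mena Marug\'an and M\'inguez-S\'anchez obtained a continuous one by admitting a larger space of solutions \cite{emm}. These constructions reduce the constraint to an equation in one variable. The CS constraint does not reduce in this way. It separates only away from the horizon $k=0$, and the separable solutions of Refs.~\cite{ck,yks} are solutions of this bulk equation.

Our aim is to treat the CS constraint itself, with its horizon terms and with no expansion in $\delta_b$. We prove three results, each for every $\delta_b>0$. First, the real spectrum of the separation parameter at large $|n|$ is discrete, with an explicit mean spacing that tends to zero at large mass (Theorem~\ref{t1}). Second, arbitrary incoming data of finite energy give bounded solutions, with no condition on $k/n$, and are mapped unitarily to outgoing data (Theorem~\ref{t2}). Third, this map is a bounce in $p_c$ up to a compact operator (Theorem~\ref{t3}). Stability here means that the scattering problem is well posed, with a uniform bound. We do not claim that stepping arbitrary data forward in $n$ is stable.

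Several of the tools are borrowed. Decay at large $k$ was proposed as a boundary condition in Ref.~\cite{ab}. Generating functions were applied to the bulk equation in Ref.~\cite{ck}. A logarithmic function of the connection is the natural variable in Refs.~\cite{slqc,cs}, and the bounce was described as a scattering process in Refs.~\cite{mmp,kp}. Our dyadic norms and our use of the Fredholm alternative come from stationary scattering theory \cite{ah}. The new ingredient is an exact change of variables, after which the horizon terms can be treated by compact perturbation theory in a space of infinitely many channels.

Section II sets up the constraint and determines its asymptotic separable solutions. Section III treats the full two-dimensional equation and the fate of the singularity. Section IV summarizes the results and their limitations.

\section{Separable solutions}

The triad eigenvalues are $p_b=\gamma\lp^2\delta_bk/2$ and $p_c=\gamma\lp^2\delta_cn$. For mass $m$ and fiducial length $L_o$, CS take $\delta_b=\sqrt\Delta/2m$ and $\delta_c=\sqrt\Delta/L_o$, where $\Delta$ is the area gap. Put
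\begin{equation}
\epsilon=\gamma\delta_b>0,\qquad r_n=\sqrt{|n|},\qquad w_n=r_{n+1}-r_{n-1}.
\end{equation}
We work on the lattice $k\in2\mathbb Z$, which contains the horizon, and $n\in\eta+2\mathbb Z$. We take $0<\eta<2$, and return to $\eta=0$ at the end of Sec.~III. The symmetric CS constraint, Eqs.~(43) and (44) of Ref.~\cite{cs}, is
\begin{align}
&\sum_{a,a'=\pm1}aa'\big[\sgn(k)\,r_n+\sgn(k+2a)\,r_{n+2a'}\big]\Psi_{k+2a,\,n+2a'}\nonumber\\
&\quad+\frac{w_n}{4}\Big[(|k|+|k+4|)\Psi_{k+4,n}+(|k|+|k-4|)\Psi_{k-4,n}-4(1+2\epsilon^2)|k|\Psi_{k,n}\Big]=0. \label{cs}
\end{align}
Here $\sgn0=0$, and states satisfy $\Psi_{-k,n}=\Psi_{k,n}$. For $k\ge4$ this is the equation studied in Ref.~\cite{yks}.

Write $k=2j$ and $\Psi(n)=(\Psi_{2j,n})_{j\ge0}$. After halving the row $j=0$, Eq.~\eqref{cs} becomes
\begin{equation}
(DT+BV-wH)\Psi=0. \label{op}
\end{equation}
The operators $T$ and $V$ act on $n$:
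\begin{align}
T\Psi(n)&=(r_n+r_{n+2})\Psi(n+2)-(r_n+r_{n-2})\Psi(n-2),\nonumber\\
V\Psi(n)&=w_{n+1}\Psi(n+2)+w_{n-1}\Psi(n-2).
\end{align}
The real matrices $D$, $B$ and $H$ act on $j$. The first is antisymmetric and the other two are symmetric. Their nonzero entries on and above the diagonal are
\begin{equation}
D_{01}=B_{01}=\tfrac12,\quad D_{j,j+1}=1\ \ (j\ge1),\quad H_{j,j+2}=-(j+1),\quad H_{jj}=2(1+2\epsilon^2)j-\delta_{j1}.
\end{equation}
The horizon term $BV$ is what prevents separation of variables.

Let $e_j$ be the standard basis and $\langle\cdot,\cdot\rangle$ the $\ell^2$ pairing, antilinear in its first argument. Summation by parts gives
\begin{equation}
\langle u,Hu\rangle=\langle u,H_0u\rangle-|u_0|^2-|u_1|^2,\qquad
\langle u,H_0u\rangle:=\sum_{j\ge0}\Big[(j+1)|u_{j+2}-u_j|^2+4\epsilon^2j|u_j|^2\Big].
\end{equation}
Define the energy space $\E$ by the norm $\|u\|^2=\sum_j(1+j)|u_j|^2$. Since $\epsilon>0$, the form of $H_0$ is equivalent to $\|u\|^2$, so $H_0:\E\to\E^*$ is an isomorphism. The matrix $D$ is bounded on $\ell^2$, and hence compact from $\E$ to $\E^*$. It is injective, because $Du=0$ forces $u_j=0$ for odd $j$ and $u_j=u_0/2$ for even $j\ge2$.

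\subsection{Large $n$ limit}

Insert $\Psi(n)=\rho^{(n-\eta)/2}|n|^{-1/4+i\nu/8}u$ with $\rho=\pm1$. To leading order $T$ acts as $i\rho\nu w$ and $V$ as $2\rho w$. Therefore
\begin{equation}
H_\rho u=i\rho\nu Du,\qquad H_\rho=H-2\rho B .
\end{equation}
The branch $\rho=+$ is smooth and corresponds to $\delta_cc\to0$. The branch $\rho=-$ alternates and corresponds to $\delta_cc\to\pm\pi$. The matrix $\Pi=(-1)^j$ commutes with $H$ and anticommutes with $D$ and $B$, so it exchanges the two branches. Both therefore reduce to
\begin{equation}
H_+f=i\nu Df,\qquad f\in\E. \label{pencil}
\end{equation}

Classically $|\nu|=4|n\sin(\delta_cc)|$. In the normalization of Ref.~\cite{cs}, where $|p_cc|=\gamma mL_o$, this is the Dirac observable
\begin{equation}
|\nu|=4mL_o/\lp^2. \label{mass}
\end{equation}
Equation \eqref{mass} is used only to interpret the results.

At large $j$ the recursion \eqref{pencil} has characteristic roots $\pm(\sqrt{1+\epsilon^2}\pm\epsilon)$. The two roots outside the unit circle give the exponential growth in $k$ found in Ref.~\cite{yks}. The condition $f\in\E$ excludes this growth and quantizes $\nu$.

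\subsection{Spectrum of the separation parameter}

\begin{theorem}\label{t1}
For every $\epsilon>0$, the eigenvalues of \eqref{pencil} are one imaginary pair $\pm i\kappa$, with $\kappa>0$, and real numbers $\nu_l=-\nu_{-l}$, $l\in\mathbb Z\setminus\{0\}$. Counted with multiplicity, $0<\nu_1\le\nu_2\le\cdots$, and
\begin{equation}
\big(l-\tfrac54\big)\,\omega<\nu_l<(l+1)\,\omega\quad(l\ge1),\qquad \omega=\frac{2\pi\sqrt{1+\epsilon^2}}{\operatorname{arsinh}(1/\epsilon)}. \label{weyl}
\end{equation}
The eigenvectors can be chosen with $f_{-l}=\bar f_l$ and $\langle f_l,iDf_{l'}\rangle=\sgn(l)\delta_{ll'}$. The vectors $\hat f_l=f_l/\sqrt{|\nu_l|}$ and the two eigenvectors of the imaginary pair form a Riesz basis of $\E$.
\end{theorem}

\begin{proof}
\emph{Structure of the spectrum.} Let $h(u,u')=\langle u,H_+u'\rangle$. Then $h(u,u)=\langle u,H_0u\rangle-|u_0+u_1|^2$, which is negative for $u=e_0+se_2$ with small $s>0$. A rank-one perturbation of $H_0$ that takes a negative value is invertible and has exactly one negative square. So $(\E,h)$ is a Pontryagin space in which non-positive subspaces have dimension at most one.

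The operator $K=H_+^{-1}iD$ is compact, injective and $h$-self-adjoint. By Pontryagin's theorem \cite{bognar}, a bounded self-adjoint operator in such a space has an eigenvector $u$ with $h(u,u)\le0$. Let $Ku=\mu u$, where $\mu\neq0$. Then $K\bar u=-\bar\mu\bar u$, and $h(u,\bar u)=0$ by self-adjointness. If $\mu\ne-\bar\mu$, the vectors $u$ and $\bar u$ span a two-dimensional non-positive subspace, which is impossible. Hence $\mu$ is imaginary.

Thus $H_+-\lambda D$ has a kernel for some real $\lambda\ne0$. It is Fredholm of index zero, so its transpose $H_++\lambda D$ also has a kernel. Set $\kappa=|\lambda|$, and choose $f_\uparrow$ and $f_\downarrow$ with $H_+f_{\uparrow,\downarrow}=\pm\kappa Df_{\uparrow,\downarrow}$. Both are $h$-null, so $h(f_\uparrow,f_\downarrow)\ne0$, and their span has signature $(1,1)$. Its $h$-orthogonal complement is $K$-invariant, and $h$ is an equivalent Hilbert norm there. The spectral theorem for compact operators gives the basis, and complex conjugation gives the symmetry $l\to-l$.

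\emph{A solvable comparison problem.} Consider $H_0u=i\nu Du$ on the rows $j\ge1$, with $u_0=0$. Extend $u$ evenly to $j\in\mathbb Z$. Then for every $j\in\mathbb Z$,
\begin{equation}
(j+1)u_{j+2}+(j-1)u_{j-2}-2(1+2\epsilon^2)ju_j+i\nu(u_{j+1}-u_{j-1})=0 .
\end{equation}
For $U=\sum_ju_je^{-ij\theta}$ and $q=\sin^2\theta+\epsilon^2$, this reads $(\sqrt q\,U)'=\frac{i\nu}{2}\frac{\sin\theta}{q}\sqrt q\,U$. With $b_o=\sqrt{1+\epsilon^2}$, the solution is
\begin{equation}
U\propto q^{-1/2}\exp\Big[-\frac{i\nu}{2b_o}\operatorname{artanh}\frac{\cos\theta}{b_o}\Big].
\end{equation}
It is smooth, even and periodic for every $\nu$. The only condition left is $u_0=0$, that is, $\int U\,d\theta=0$.

Substitute $\cos\theta=b_o\tanh(x/2)$, and put $\xi=2\operatorname{arsinh}(1/\epsilon)$ and $\lambda=\nu/4b_o$. The condition becomes
\begin{equation}
\frac{\sqrt2}{\pi}\int_0^\xi\frac{\cos\lambda x\,dx}{\sqrt{\cosh\xi-\cosh x}}=P_{-1/2+i\lambda}(\cosh\xi)=0,
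\end{equation}
where the first equality is Mehler's formula \cite{gr}.

The function $\sqrt{\sinh x}\,P_{-1/2+i\lambda}(\cosh x)$ is the regular solution of $-G''-G/(4\sinh^2x)=\lambda^2G$. So the numbers $\lambda^2$ are the eigenvalues of this operator on $(0,\xi)$, with the Friedrichs condition at $0$ and the Dirichlet condition at $\xi$. Since $0<1/\sinh^2x<1/x^2$, the min-max principle gives $j_{0,l}<\xi\lambda_l<l\pi$. Here $j_{0,l}>(l-\frac14)\pi$ is the $l$th positive zero of $J_0$ \cite{watson}. The positive comparison eigenvalues therefore satisfy $(l-\frac14)\omega<\nu_l^{0}<l\omega$.

\emph{Counting.} Let $N(\nu)$ and $N^0(\nu)$ count the eigenvalues of the two problems in $(0,\nu)$. In the eigenbasis, the form of $H_+-i\nu D$ has $N(\nu)+1$ negative squares, one of which comes from $f_{\uparrow,\downarrow}$. On $\{u_0=0\}$ this form is at most the comparison form, which has $N^0(\nu)$ negative squares. On $\{u_0=u_1=0\}$, a subspace of codimension two, the two forms agree. Hence $N^0\le N+1\le N^0+2$. This gives $\nu_l\le\nu^0_{l+1}$ and, for $l\ge2$, $\nu_l\ge\nu^0_{l-1}$, which proves \eqref{weyl}.
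\end{proof}

For large mass, $\omega\simeq2\pi/\ln(4m/\gamma\sqrt\Delta)$, so the spectrum approaches a continuum. The imaginary pair corresponds to the powers $|n|^{(-2\pm\kappa)/8}$, and exists at every mass. From now on we write $f^+=f$ and $f^-=\Pi f$ for each eigenvector, and $\tau_l=\nu_l/8$.

\section{Full two-dimensional solution}

Set $\psi(n)=|w_n|^{1/2}\Psi(n)$. We call a solution of \eqref{cs} \emph{admissible} if
\begin{equation}
\psi(n)=\frac1{2\pi}\int_{-\pi}^{\pi}\check\psi(\vartheta)\,e^{in\vartheta/2}d\vartheta\qquad\text{with }\check\psi\in L^p\big((-\pi,\pi);\E\big)\text{ for every }p<2. \label{adm}
\end{equation}
Up to a sign, $\vartheta=\delta_cc$. The case $p=2$ would be square summability, so \eqref{adm} allows solutions that just fail to be normalizable.

Let $\sigma=\sgn n$. To amplitudes $\beta_{\sigma\rho l}$ we associate the asymptotic solution
\begin{equation}
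\psi_{\rm as}(n)=|n|^{-1/2}\sum_{\rho,l}\beta_{\sigma\rho l}\,\rho^{(n-\eta)/2}\,|n|^{i\tau_l}f_l^\rho .
\end{equation}
The amplitudes with $\sigma l<0$ are called incoming, and those with $\sigma l>0$ outgoing. Let $\ell^2_a$ have the norm $\|\beta\|_a^2=\sum|\nu_l|^a|\beta_{\sigma\rho l}|^2$. Data in $\ell^2_1$ are said to have finite energy. For sequences we use the dyadic norm $[\psi]_N^2=\sum_{N\le|n|<2N}\|\psi(n)\|^2$, with $N\ge1$. Constants $C$ depend only on $\epsilon$ and $\eta$.

\begin{theorem}\label{t2}
Let $\epsilon>0$ and $0<\eta<2$.

(i) Every admissible solution has amplitudes $\beta\in\ell_1^2$ such that $[\psi-\psi_{\rm as}]_N\to0$ as $N\to\infty$. They satisfy $\|\beta^\inc\|_0=\|\beta^\out\|_0$.

(ii) Every $\beta^\inc\in\ell^2_1$ is the incoming datum of an admissible solution. This solution is unique modulo the space $\mathcal N$ of solutions with $\sum_n\|\psi(n)\|^2<\infty$, which is finite-dimensional and has $\beta=0$. It can be chosen linear in $\beta^\inc$, with
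\begin{equation}
\|\Psi(n)\|\le C\,(1+|n|)^{-1/12}\,\|\beta^\inc\|_1\qquad\text{for all }n. \label{stab}
\end{equation}

(iii) The map $\Sc:\beta^\inc\mapsto\beta^\out$ is bounded on $\ell^2_1$, with bounded inverse, and extends to a unitary operator on $\ell^2_0$.
\end{theorem}

The norm in \eqref{stab} is a sum over all $k$. The proof occupies the next three subsections.

\subsection{The connection as a clock}

In terms of $\psi$, Eq.~\eqref{op} is
\begin{equation}
\C\psi:=(D\hat T+B\hat V-H)\psi=0,\qquad \hat T=\sgn(n)|w|^{-1/2}T|w|^{-1/2},
\end{equation}
with $\hat V$ defined from $V$ in the same way. The operator $\sgn(n)\C$ is symmetric. Expanding the square roots about the midpoint of each link gives
\begin{equation}
\hat T=T_0+O(n^{-1}),\qquad \hat V=V_0+O(n^{-2}), \label{err}
\end{equation}
where
\begin{equation}
T_0\psi(n)=2(n+1)\psi(n+2)-2(n-1)\psi(n-2),\qquad V_0\psi(n)=\psi(n+2)+\psi(n-2).
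\end{equation}
Here $O(n^{-a})$ denotes a band matrix in $n$ with entries bounded by $C(1+|n|)^{-a}$. These remainders are kept throughout.

On $\check\psi$, the operators $T_0$ and $V_0$ act as $-8(\sin\vartheta\,\partial_\vartheta+\frac12\cos\vartheta)$ and $2\cos\vartheta$. On each of the two arcs $s=\sgn\vartheta$, put
\begin{equation}
t=\ln|\cot(\vartheta/2)|,\qquad \psi^s(t)=|\sin\vartheta|^{1/2}\check\psi(\vartheta).
\end{equation}
Then $|\sin\vartheta|=\operatorname{sech}t$, and
\begin{equation}
T_0=8\partial_t,\qquad V_0=2\tanh t .
\end{equation}
The limit $t\to\rho\infty$ is the branch $\rho$, and $\ell^2$ in $n$ corresponds to $L^2(dt)$ on the two arcs. We identify a sequence with its pair of functions of $t$. For bounded functions, $8\partial_t$ reproduces $T_0$ with no terms supported at $\vartheta=0,\pm\pi$. The reason is that Fourier coefficients are integrals in $t$ against $|\sin\vartheta|^{1/2}e^{in\vartheta/2}$, which decays exponentially together with its derivative.

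Solving for $\partial_t\psi$ would require $D^{-1}B$, which is not bounded on $\E$. The following exact substitution removes this difficulty. Subscripts denote components in $j$.

\begin{lemma}\label{nf}
Define $Ry=y-e_0\hat Vy_1$ and
\begin{equation}
\hat Qy=e_1\hat Vy_1+e_0\Big\{\big(2\hat V^2-[\hat T,\hat V]\big)y_1+2\hat Vy_2-\hat Vy_0\Big\}.
\end{equation}
Then $D(\hat Ty+\hat Qy-g)=Hy$ if and only if $\C Ry=DRg$.
\end{lemma}

\begin{proof}
The row $j=0$ of either equation says that $\hat Ty_1=g_1-\hat Vy_1-2y_2$. Using $De_0=-\frac12e_1$, $De_1=\frac12e_0-e_2$ and $He_0=-e_2$, we have
\begin{equation}
\C Ry=D\Big\{\hat Ty-e_0\hat T\hat Vy_1+e_1\hat Vy_1-e_0\hat V(y_0-\hat Vy_1)\Big\}-Hy .
\end{equation}
Write $\hat T\hat Vy_1=[\hat T,\hat V]y_1+\hat V\hat Ty_1$ and insert the row $j=0$. The result is $\C Ry-DRg=D(\hat Ty+\hat Qy-g)-Hy$.
\end{proof}

The operator $R$ is invertible, with $R^{-1}y=y+e_0\hat Vy_1$. The proof is algebraic, so it also applies with $(\hat T,\hat V)$ replaced by $(8\partial_t,2\rho)$. Call the resulting constant matrices $R_\rho$ and $Q_\rho$. We take as reference equation, on each arc,
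\begin{equation}
D\big(8\partial_ty+Q_{\sgn t}\,y-g\big)=Hy, \label{ref}
\end{equation}
understood in the sense of distributions. On the half-line $\rho t>0$ it is equivalent to $(8D\partial_t-H_\rho)R_\rho y=DR_\rho g$.

Put $v=|t|$. Expand $R_\rho y$ and $\rho R_\rho g/8$ in the basis $f^\rho_l,f^\rho_\uparrow,f^\rho_\downarrow$, with coefficients $z$ and $\chi$ respectively. Pairing with the dual basis gives $dz/dv=\lambda z+\chi$, where $\lambda=i\tau_l$, $\kappa/8$ or $-\kappa/8$. For $g\in L^1(dt;\E)$, every locally integrable $\E$-valued solution is therefore continuous and is given by
\begin{align}
z_l(v)&=e^{i\tau_lv}\Big[\alpha_{s\rho l}-\int_v^\infty e^{-i\tau_lv'}\chi_l\,dv'\Big],\nonumber\\
z_\downarrow(v)&=d\,e^{-\kappa v/8}+\int_0^ve^{-\kappa(v-v')/8}\chi_\downarrow\,dv',\qquad
z_\uparrow(v)=d'e^{\kappa v/8}-\int_v^\infty e^{\kappa(v-v')/8}\chi_\uparrow\,dv', \label{duh}
\end{align}
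with $\alpha\in\ell^2_1$. There is no jump at $t=0$, because $D$ is injective. The solution is bounded exactly when $d'=0$ on all four half-lines.

Let $Y=L^2(e^{|t|/2}dt;\E)$ on the two arcs, so that $Y\subset L^1\cap L^2$. Let $X$ be the Banach space of bounded continuous $y$ that satisfy \eqref{ref} for some $g\in Y$. This $g$ is unique, and we write $g=\D_0y$ and $\|y\|_X=\sup_t\|y(t)\|+\|g\|_Y$. For $y\in X$, Eq.~\eqref{duh} shows that on each half-line
\begin{equation}
R_\rho y^s(t)-\sum_l\alpha_{s\rho l}e^{i\tau_l|t|}f_l^\rho\ \in\ L^2(dt;\E),\qquad \|\alpha\|_1\le C\|y\|_X. \label{tasym}
\end{equation}

Now let $Q(t)$ be the matrix obtained from $\hat Q$ by using $(T_0,V_0)$, for which $[T_0,V_0]=16\operatorname{sech}^2t$. Define
\begin{equation}
\D=\D_0+K_1+K_2,\qquad K_1=Q(t)-Q_{\sgn t},\qquad K_2=\hat T-T_0+\hat Q-Q(t).
\end{equation}
Then $K_1=O(e^{-2|t|})$, and $K_2=O(n^{-1})$ by \eqref{err}. By Lemma~\ref{nf},
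\begin{equation}
\C Ry=DR\,\D y\qquad(y\in X). \label{link}
\end{equation}

\begin{lemma}\label{cpt}
The operators $K_1,K_2:X\to Y$ are compact. A solution is admissible if and only if $\psi=Ry$ with $y\in X$ and $\D y=0$.
\end{lemma}

\begin{proof}
Let $y$ range over the unit ball of $X$. By \eqref{duh}, each coefficient $z$ is equicontinuous on each half-line. Each functional $u\mapsto u_j$ on $\E$ is a norm limit of finite combinations of coefficients, so $y_0,y_1,y_2$ are equicontinuous too. The operator $K_1$ involves only these components, has range in the span of $e_0$ and $e_1$, and decays like $e^{-2|t|}$. It is compact by the Arzel\`a-Ascoli theorem.

Next, $\check y=|\sin\vartheta|^{-1/2}y$ is bounded in $L^{4/3}$. By the Hausdorff-Young inequality, which holds for Hilbert-space-valued functions, $\|y(n)\|$ is bounded in $\ell^4$. H\"older's inequality gives
\begin{equation}
\sum_{|n|>N}\|K_2y(n)\|\le CN^{-1/4}. \label{tail}
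\end{equation}
A summable sequence has a bounded Fourier series, so its function of $t$ is $O(e^{-|t|/2})$. Thus $\ell^1$ embeds boundedly in $Y$. It remains to show that $y\mapsto y(n)$ is compact for fixed $n$. The $n$th Fourier coefficient of \eqref{ref} has the form $Hy(n)=Dx$, with $x$ bounded in $\E$. Compactness follows because $H_0^{-1}D$ is compact and $H-H_0$ has finite rank.

For the second statement, $R$ and $R^{-1}$ preserve the class \eqref{adm}, by \eqref{err}. Elements of $X$ belong to this class, so \eqref{link} gives one direction. Conversely, let $\psi$ be admissible and $y=R^{-1}\psi$. By Lemma~\ref{nf}, $y$ solves \eqref{ref} with $g=-K_1y-K_2y$. Here $K_2y\in Y$ by the argument leading to \eqref{tail}, and $K_1y\in L^1(dt)$ because $\check y\in L^1$. So \eqref{duh} applies. If $d'\ne0$, then $\check y$ grows like $|\sin\vartheta|^{-1/2-\kappa/8}$, which is not in $L^p$ for $p$ close to $2$. Hence $y$ is bounded, $K_1y\in Y$, and $y\in X$.
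\end{proof}

\subsection{Bounds in the triad representation and the conserved current}

To return from $t$ to $n$ we need estimates that are uniform in the channel.

\begin{lemma}\label{osc}
Let $F(n)$ be the sequence whose function of $t$ equals $e^{i\tau|t|}$ on an interval $I$ of one half-line, and vanishes elsewhere. Then $|F(n)|\le C(1+|n|)^{-1/3}$ and $\sum_{N\le|n|<2N}|F(n)|^2\le C$, uniformly in $\tau\in\mathbb R$, $I$ and $N$.
\end{lemma}

\begin{proof}
We use van der Corput's lemma \cite{stein}. Suppose $|\phi^{(a)}|\ge L$ on an interval, with $\phi'$ monotone if $a=1$. Then for a monotone amplitude $G$, $|\int Ge^{i\phi}|\le CL^{-1/a}\sup|G|$.

By reflection it suffices to consider $\int(\sin\vartheta)^{-1/2}e^{i\phi}d\vartheta$ over a subinterval of $(0,\pi/2)$, where $\phi=\tau t\pm n\vartheta/2$. The integral is bounded, which settles $|n|<1$. Let $N\le|n|<2N$ and $x=(1+|\tau|)/N$, and split the interval into three parts.

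Where $\sin\vartheta>8x$, we have $|\partial_\vartheta\phi|\ge3N/8$ and the amplitude is at most $N^{1/2}$. This part is $O(N^{-1/2})$.

Where $\sin\vartheta<x/8$ and $|\tau|\le1$, direct integration gives $O(N^{-1/2})$. If $|\tau|>1$, use $t$ as the variable. Then $|\partial_t\phi|\ge3|\tau|/4$ and the amplitude $(\sin\vartheta)^{1/2}$ is at most $x^{1/2}$. This again gives $O(N^{-1/2})$.

On the remaining part, $\int d\vartheta/\sin\vartheta\le C$, so Bessel's inequality completes the dyadic bound. For the pointwise bound, this part is $O(x^{1/2})=O(N^{-1/2})$ if $|\tau|\le1$. It is empty unless $x\le8$. If $|\tau|>1$, then $|\partial_\vartheta^3\phi|\ge|\tau|/(8x)^3$ and $|\tau|\ge Nx/2$. This gives $Cx^{1/2}|\tau|^{-1/3}\le CN^{-1/3}$.
\end{proof}

By \eqref{duh}, the real channels of $y\in X$ are superpositions of such functions, with $I=(0,\infty)$ or $I=(0,v')$. The coefficients $z_\uparrow$ and $z_\downarrow$ are integrable with integrable derivatives, so they are superpositions of the same kind with $\tau=0$. We apply Lemma~\ref{osc} in each channel, sum using the Riesz basis, and integrate over $v'$ by Minkowski's inequality. Since $R$ is a bounded band matrix, $\psi=Ry$ satisfies
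\begin{equation}
\|\psi(n)\|\le C(1+|n|)^{-1/3}\|y\|_X,\qquad [\psi]_N\le C\|y\|_X. \label{bounds}
\end{equation}

For fixed $\tau$ and $I=(0,\infty)$, the large $n$ behavior of $F$ comes from the endpoint of the arc, with error $O(1/n)$. It is computed from $\int_0^\infty\vartheta^{z-1}e^{ip\vartheta}d\vartheta=\Gamma(z)|p|^{-z}e^{i\pi z\sgn(p)/2}$ at $z=\frac12-i\tau$. Adding the two arcs, we are led to define
\begin{equation}
\beta_{\sigma\rho l}=\frac{\Gamma(\frac12-i\tau_l)}{\pi\sqrt2}\sum_{s=\pm}\alpha_{s\rho l}\;e^{i\pi s\eta(1-\rho)/4}\;e^{\rho s\sigma(i\pi/4+\pi\tau_l/2)}. \label{ab}
\end{equation}
For each $\rho$ and $l$ this $2\times2$ matrix is invertible. Put $\alpha^\inc=(\alpha_{-\rho,\rho,l})$ and $\alpha^\out=(\alpha_{\rho,\rho,l})$. Thus each arc has one incoming and one outgoing half-line. Since $|\Gamma(\frac12-i\tau)|^2=\pi/\cosh\pi\tau$,
\begin{equation}
\beta^\inc=G\alpha^\inc+O(e^{-\pi|\tau_l|})\,\alpha^\out,\qquad \beta^\out=G'\alpha^\out+O(e^{-\pi|\tau_l|})\,\alpha^\inc. \label{mix}
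\end{equation}
All four coefficients are diagonal, and the entries of $G$ and $G'$ have squared modulus between $1/2\pi$ and $1/\pi$. The exponentially small terms are compact operators on $\ell^2_1$.

By \eqref{err} and \eqref{tasym}, $\psi$ differs by a square summable sequence from the profile $\sum_l\alpha_{s\rho l}e^{i\tau_l|t|}f_l^\rho$. The difference between this profile and $\psi_{\rm as}$ has dyadic norm at most $C\|\alpha\|_1$. For finitely supported $\alpha$ this norm tends to zero. By density, $[\psi-\psi_{\rm as}]_N\to0$ for all $y\in X$.

Now let $\Psi$ be an admissible solution, and define
\begin{equation}
\mathcal J(n)=\operatorname{Re}\big\langle\Psi(n),\,i\big[(r_n+r_{n+2})D+w_{n+1}B\big]\Psi(n+2)\big\rangle .
\end{equation}
Pairing \eqref{op} with $\Psi(n)$ gives $\mathcal J(n)=\mathcal J(n-2)$. At large $|n|$,
\begin{equation}
\mathcal J=2|n|\operatorname{Re}\langle\psi(n),iD\psi(n+2)\rangle+O\big(\|\psi(n)\|\,\|\psi(n+2)\|\big).
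\end{equation}

Average this over $N\le\sigma n<2N$. The average is a quadratic form controlled by dyadic norms. As $N\to\infty$ we may therefore replace $\psi$ by $\psi_{\rm as}$, and then by a finite sum. Terms that mix the two branches alternate in sign and average to zero. Within a branch, $\rho\langle f_l^\rho,iDf^\rho_{l'}\rangle=\sgn(l)\delta_{ll'}$. Hence
\begin{equation}
\mathcal J=2\sum_{\rho,l}\sgn(l)\,|\beta_{\sigma\rho l}|^2\qquad\text{for both }\sigma=+\text{ and }\sigma=- .
\end{equation}
Equating the two expressions gives $\|\beta^\inc\|_0=\|\beta^\out\|_0$. This proves part (i) of Theorem~\ref{t2}.

\subsection{Stability analysis}

Consider the map
\begin{equation}
\mathcal F:X\to Y\oplus\ell^2_1,\qquad \mathcal Fy=(\D y,\beta^\inc).
\end{equation}
We first show that it is Fredholm of index zero. By Lemma~\ref{cpt} and \eqref{mix}, it suffices to show this for $\mathcal F_0y=(\D_0y,\alpha^\inc)$.

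Fix an arc, and let $g$ and $\alpha^\inc$ be given. In \eqref{duh} the unknowns are $\alpha^\out$ and the constants $d_\pm$ of the two half-lines. Continuity at $t=0$ is an equation in $\E$ of the form
\begin{equation}
E(\alpha^\out,d_+,d_-)=E'(g,\alpha^\inc), \label{match}
\end{equation}
with $E$ and $E'$ bounded. The map $E$ sends the space of $\alpha^\out$ isomorphically onto a subspace of codimension two, and has two more arguments. So it is Fredholm of index zero. Its range contains every basis direction of the outgoing half-line, except possibly $R_\rho^{-1}f^\rho_\uparrow$. That direction is in the range of $E'$, since it is produced by a source $\chi_\uparrow$. The kernel and cokernel of $\mathcal F_0$ on this arc are therefore isomorphic to those of $E$, and the claim follows.

If $y\in\ker\mathcal F$, part (i) gives $\beta^\out=0$. Then $\alpha=0$ by \eqref{ab}, and $Ry$ is square summable by \eqref{tasym}. Conversely, a square summable solution is admissible, and \eqref{tasym} forces $\alpha=0$. Thus $\mathcal N=R\ker\mathcal F$ is finite-dimensional, and the range of $\mathcal F$ has codimension $\dim\mathcal N$.

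For $\varphi\in\mathcal N$ define a continuous functional on $Y\oplus\ell^2_1$ by
\begin{equation}
\Lambda_\varphi(g,\beta^\inc)=\sum_n\sgn(n)\,\langle\varphi(n),DRg(n)\rangle .
\end{equation}
The space $Y$ contains all finitely supported sequences, $R$ permutes them, and $D$ is injective and antisymmetric. So $\Lambda_\varphi=0$ only if $\varphi=0$.

These functionals vanish on the range of $\mathcal F$. To see this, let $y\in X$ and $\psi=Ry$. By \eqref{link}, $\Lambda_\varphi(\mathcal Fy)=\sum_n\langle\varphi(n),\sgn(n)\C\psi(n)\rangle$. Since $\sgn(n)\C$ is symmetric and $\C\varphi=0$, the partial sum over $|n|\le M$ consists of boundary terms. These are bounded by $CM\|\varphi\|\,\|\psi\|$, evaluated at sites adjacent to $\pm M$. Their average over $N\le M<2N$ is bounded by products of dyadic norms of $\varphi$ and $\psi$. It tends to zero, by \eqref{bounds} and because $\varphi$ is square summable.

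By counting dimensions, the range of $\mathcal F$ is exactly the common kernel of the $\Lambda_\varphi$. It therefore contains $(0,\beta^\inc)$ for every $\beta^\inc\in\ell^2_1$. Choose the solution $y$ in a fixed closed complement of $\ker\mathcal F$. The open mapping theorem gives $\|y\|_X\le C\|\beta^\inc\|_1$. Since $|w_n|^{-1/2}\le C(1+|n|)^{1/4}$, the first bound in \eqref{bounds} gives \eqref{stab}. This proves part (ii).

It follows that $\Sc$ is well defined, bounded on $\ell^2_1$, and isometric for $\|\cdot\|_0$. Complex conjugation preserves admissible solutions and sends $l$ to $-l$, so it exchanges incoming and outgoing data. Hence $\Sc$ maps $\ell^2_1$ onto $\ell^2_1$ with bounded inverse, and extends to a unitary operator on $\ell^2_0$. This completes the proof of Theorem~\ref{t2}.

We define the physical Hilbert space as the space of admissible solutions modulo $\mathcal N$, completed in the norm $\|\beta^\inc\|_0=\|\beta^\out\|_0$. The squared norm is proportional to the total incoming current.

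\subsection{Singularity resolution}

In the effective dynamics of Ref.~\cite{cs}, $p_c$ keeps its sign while $|\delta_cc|$ runs from $0$ to $\pi$, and $p_c\sin(\delta_cc)$ is conserved. A bounce is thus a transition that keeps $\sigma$, reverses $\rho$ and preserves $|\nu|$. A passage through zero volume is one that reverses $\sigma$.

\begin{theorem}\label{t3}
For each $0<\zeta\le2\nu_1$ there is a decomposition $\Sc=\Sc_\zeta+K_\zeta$ into bounded operators on $\ell^2_0$, with $K_\zeta$ compact. The operator $\Sc_\zeta$ connects $(\sigma,\rho,l)$ only to channels $(\sigma,-\rho,l')$ with $\big||\nu_{l'}|-|\nu_l|\big|<\zeta$.
\end{theorem}

\begin{proof}
For the solution chosen above, $\D_0y=-(K_1+K_2)y$ depends compactly on $\beta^\inc\in\ell^2_1$. The constants $d_\pm$ and the matrices $R_\rho-1$ contribute operators of finite rank. On either arc, Eq.~\eqref{match} therefore gives
\begin{equation}
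\sum_{l'}\alpha^\out_{l'}f_{l'}=\sum_l\alpha^\inc_l\,\Pi f_l+\text{compact},
\end{equation}
after multiplication by $\Pi$ if necessary. The two sides belong to opposite values of $\rho$. With \eqref{mix}, this gives $\Sc=G'MG^{-1}+\text{compact}$ on $\ell^2_1$. Here $M$ reverses $\rho$ and has entries $M_{l'l}=\sgn(l')\langle f_{l'},iD\Pi f_l\rangle$.

From $H_+f_{l'}=i\nu_{l'}Df_{l'}$ and $H_-\Pi f_l=-i\nu_lD\Pi f_l$ we obtain
\begin{equation}
(\nu_l+\nu_{l'})\,\langle f_{l'},iD\Pi f_l\rangle=-4\langle f_{l'},B\Pi f_l\rangle .
\end{equation}
In the orthonormal basis of $\ell^2_1$, the entries of $M$ are thus bounded by
\begin{equation}
\frac{2|\nu_{l'}|}{|\nu_l+\nu_{l'}|}\Big(|\hat f_{l',0}|\,|\hat f_{l,1}|+|\hat f_{l',1}|\,|\hat f_{l,0}|\Big).
\end{equation}
The row $j=0$ of \eqref{pencil} is $(1+i\nu/2)f_1=-f_2$ in components, so $|\hat f_{l,1}|\le2|\hat f_{l,2}|/|\nu_l|$. For $|\nu_l+\nu_{l'}|\ge\zeta$ the entries are therefore at most
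\begin{equation}
4\big(\nu_1^{-1}+\zeta^{-1}\big)\Big(|\hat f_{l',0}|\,|\hat f_{l,2}|+|\hat f_{l',2}|\,|\hat f_{l,0}|\Big).
\end{equation}
For fixed $j$, $\sum_l|\hat f_{l,j}|^2<\infty$, because the $\hat f_l$ belong to a Riesz basis. So this part of $M$ is Hilbert-Schmidt.

Let $\Sc_\zeta$ be the part of $G'MG^{-1}$ with $|\nu_l+\nu_{l'}|<\zeta$. Since $\zeta\le2\nu_1$, the labels $l$ and $l'$ have opposite signs. The incoming and outgoing channels then have the same $\sigma$, as required. By \eqref{weyl}, $\Sc_\zeta$ has a bounded number of entries in each row and column. These entries are bounded and connect comparable values of $|\nu|$. Hence $\Sc_\zeta$ is bounded on $\ell^2_a$ for $a=0,\pm1$.

We have shown that $K_\zeta=\Sc-\Sc_\zeta$ is compact on $\ell^2_1$. It is bounded on $\ell^2_{-1}$, because $\Sc$ is the adjoint of $\Sc^{-1}$, which is bounded on $\ell^2_1$. Let $P_L$ project onto the channels with $|\nu_l|\ge L$. The three-lines theorem gives, for the operator norms,
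\begin{equation}
\|K_\zeta P_L\|_0^2\le\|K_\zeta P_L\|_1\,\|K_\zeta P_L\|_{-1}\longrightarrow0\qquad(L\to\infty).
\end{equation}
Since $1-P_L$ has finite rank, $K_\zeta$ is compact on $\ell^2_0$.
\end{proof}

Take any normalized state that comes in from one side $\sigma$ on one branch $\rho$, and is supported on $|\nu_l|\ge L$. The probability that it crosses zero volume, or returns on the same branch, is at most $\|K_\zeta P_L\|_0^2$. This tends to zero as $L\to\infty$, whatever the shape of the state. By \eqref{mass}, large $|\nu|$ at fixed mass means large $L_o$. So for every mass, the bounce has probability one in the limit where the fiducial length is removed.

Finally, consider $\eta=0$, where the singularity is a lattice site and $w_0=0$. Delete the links to $n=0$ from $\hat T$ and $\hat V$. That site then decouples and can be ignored, and in the proofs we assign it the sign $+1$. The estimates \eqref{err} and the symmetry of $\sgn(n)\C$ are unaffected. Theorems~\ref{t2} and \ref{t3} therefore hold for the two decoupled sides.

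Take such a solution on $n>0$, set $\Psi(0)=0$, and extend it evenly in $n$. The operator in \eqref{op} is odd under $n\to-n$, and its row $n=0$ reads $(D+B)[\Psi(2)-\Psi(-2)]=0$. So the extension solves the full constraint. On this lattice we thus obtain, for every mass, bounded solutions that vanish at the singularity and reflect unitarily. The row $n=0$ also ties $\Psi(-2)$ to $\Psi(2)$ at every $k\ne0$. This suggests that the mirror-symmetric passage seen in Ref.~\cite{yks} is special to this lattice.

\section{Summary and conclusions}

We have shown that neither $\delta_b\to0$ nor $k<4n$ is needed for the CS constraint to have a stable and unitary dynamics. For every mass, incoming data of finite energy determine solutions of the exact equation that are bounded on the whole lattice, and the conserved current gives them a positive inner product. The exponential growth in $k$ belongs to solutions outside the energy space. Among the asymptotic modes in that space, the only ones that carry no current of their own are a single pair with power-law behavior. The admissibility condition removes the larger member of that pair without restricting the incoming data.

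The mechanism proposed in Ref.~\cite{yks}, a discrete spectrum that becomes dense for large black holes, is realized by the asymptotic separation parameter. Its mean spacing is given by \eqref{weyl}. The resolution of the singularity differs from that seen with the kinematical norm, since at large $|\nu|$ the triad $p_c$ bounces instead of changing sign. Only the number $\epsilon=\gamma\delta_b$ enters the proofs. They therefore apply to any prescription in which $\delta_b$ and $\delta_c$ appear in \eqref{cs} as fixed numbers, such as the symmetric bounce of Ref.~\cite{oss}, whose stability was also left open in Ref.~\cite{yks}.

The analysis has limitations. It covers the lattice $k\in2\mathbb Z$, and for $\eta=0$ only the states that vanish at the singularity. The inner product comes from the conserved current, and we have not shown that group averaging reproduces it. The constant in \eqref{stab} is not claimed to be uniform in the mass. Theorem~\ref{t3} gives no rate of convergence, and we have not determined whether $\mathcal N$ is trivial. The difference equation does not enforce the classical bound $p_c\le4m^2$, so its asymptotic regions extend beyond a single classical interior. Relating the scattering data to the masses of the black hole and the white hole requires an additional Dirac observable, and is a natural next step.

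\end{document}
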